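\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Sz}{Sz}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Sp}{Sp}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corr}[theorem]{Corollary}
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{theoremS}{Theorem}
\renewcommand{\thetheoremS}{\Alph{theoremS}}

\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{quest}[theorem]{Question}
\newtheorem{example}[theorem]{Example}

\newcommand{\BF}{\mathbb{F}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bS}{\mathbf{S}}
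\newcommand{\bU}{\mathbf{U}}

\begin{document}

\title{On the Surjectivity of Engel Words of Arbitrary Length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shalev conjectured that every Engel word $e_n=[x,y,\dots,y]$ is surjective
on every finite non-abelian simple group. We prove this conjecture for all
but finitely many alternating groups: if $m\ge 98$, then $e_n$ is surjective
on $A_m$ for \emph{every} $n$.

We also prove the conjecture for the symplectic groups $\Sp(2r,q)$ of any
rank with $q\ge 8$ even, for the Suzuki groups, and for all but finitely many
groups of each of the types $D_{2r}$, ${}^2D_{2r}$, ${}^3D_4$, $G_2$, $F_4$,
${}^2F_4$, $E_7$, $E_8$ in characteristic $2$. None of the bounds depends on $n$.

The proofs construct periodic points of the map $x\mapsto[x,y]$. For the
alternating groups, these come from solutions of the single equation
$ba^2b^2=ab^3a$, which can be glued together like coset diagrams of the
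modular group.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

\subsection{Word maps in finite simple groups}

An element $w$ of the free group of rank $d$ defines, by substitution, a
\emph{word map} $G^d\to G$ on any group $G$. We write $w(G)$ for its image,
and call $w$ \emph{surjective} on $G$ if $w(G)=G$.

Much is known when $w\ne1$ is fixed and $G$ is a finite simple group which is
large in terms of $w$. Larsen, Shalev and Tiep \cite{LST}, following
\cite{LS}, proved that then $w(G)^2=G$. Schneider and Thom \cite{ST} proved
that $w(G)$ becomes dense, in the Hamming or the rank metric, as the degree or
the rank of $G$ grows.

In such results the threshold has to depend on the word. Indeed, by a theorem
of Lubotzky \cite{Lu}, every subset of a finite simple group which contains $1$
and is invariant under automorphisms is the image of some word. Surjectivity
theorems with no threshold of this kind are rare. The classical one concerns the
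commutator. It was proved by Ore \cite{Or} for the alternating groups, and was
completed for all finite simple groups by Liebeck, O'Brien, Shalev and Tiep
\cite{LOST}. Another one, for the words $x^Ny^N$ where $N$ has at most two prime
divisors, is in \cite{GLOST}.

\subsection{Engel words}

The \emph{Engel words} are the iterated commutators
$$
e_1(x,y)=[x,y]=xyx^{-1}y^{-1},\qquad e_{n+1}(x,y)=[e_n(x,y),y].
$$
Shalev proposed the following strengthening of Ore's Conjecture (see
\cite{Sh} and \cite[\S1]{BGG}).

\begin{conj}[Shalev]\label{shalev}
If $G$ is a finite non-abelian simple group, then $e_n(G)=G$ for all $n\ge1$.
\end{conj}

The closest earlier work is that of Bandman, Garion and Grunewald \cite{BGG}
on $\PSL(2,q)$. Using the dynamics of a trace map, they showed that $e_n$ is
surjective once $q$ exceeds a bound exponential in $n$, and for all $q$ when
$n\le4$. They also proved the full Conjecture~\ref{shalev}, that is, for all
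$n$ at once, when $q$ is even or $q\equiv7\pmod 8$. We know of no other
infinite family for which the full conjecture appears in the literature.

Outside the class of finite simple groups, Engel words were studied by Elkasapy
and Thom \cite{ET} on the compact groups $\SU(m)$, by Gordeev \cite{Gor} on
simple algebraic groups, and by Roy and Singh \cite{RS} on $\SL_2$ over local
rings.

\subsection{Engel words in alternating groups}

Our main result extends Ore's theorem to all Engel words, apart from finitely
many groups.

\begin{theoremS}\label{thm.alt}
If $m\ge98$, then $e_n(A_m)=A_m$ for all $n\ge1$. Moreover, $e_n(S_m)=A_m$
for all $m,n\ge1$.
\end{theoremS}

An element $g$ of a finite group is a value of all the Engel words exactly when
it is a periodic point of one of the maps $x\mapsto[x,y]$. Thus we have to find
a periodic point of every cycle type. Our starting point is the following
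observation (Proposition~\ref{key}):
\begin{center}
\emph{if $ba^2b^2=ab^3a$, then $[a,b]$ is periodic, with $y=ba$.}
\end{center}
The equation holds when $a^2=b^3=1$, so actions of the modular group supply
periodic points. This is essentially enough for the statement on $S_m$.

It is not enough for $A_m$, because these solutions give no control of the
sign of $y$. For example, if $a^2=b^3=1$ and $[a,b]$ consists of two cycles of
different lengths, then this sign is determined by $m$. We overcome this by
showing that \emph{arbitrary} solutions of the equation can be glued, at points
where $a$ and $b^3$ act trivially. One solution of degree $15$, which does not
come from the modular group, then serves to change the sign.

The gluing is modelled on the composition of coset diagrams of Higman and
Conder \cite{Co}. Periodic points are used in \cite{BGG} at the level of traces.
Within finite groups they have been studied as Engel cycles by Brandl \cite{Br},
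and by Khukhro and Shumyatsky \cite{KS} in their work on what are now called
Engel sinks.

\subsection{Engel words in groups of Lie type}

In characteristic $2$, periodic points can be found inside solvable subgroups.
This extends the result of \cite{BGG} on $\SL(2,2^f)$ to every type whose Weyl
group contains $-1$.

\begin{theoremS}\label{thm.lie}
Let $q$ be a power of $2$. Then $e_n(G)=G$ for all $n\ge1$, if $G$ is one of
the following groups:
\begin{enumerate}
\item $\Sp(2r,q)$, for any $r\ge1$ and $q\ge8$;
\item $\Omega^{\pm}(4r,q)$, for $r\ge2$ and $q\ge4r$;
\item $G_2(q)$ or ${}^3D_4(q)$ for $q\ge8$, $F_4(q)$ for $q\ge16$, $E_7(q)$ or
$E_8(q)$ for $q\ge32$;
\item $\Sz(q)$ for $q\ge8$, or ${}^2F_4(q)$ for $q$ larger than an absolute
constant.
\end{enumerate}
\end{theoremS}

The idea of writing elements as commutators by means of a fixed-point-free
action goes back to Got\^o \cite{Got}, and was applied to Engel words in
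\cite{ET,Gor}. Here it is applied to the semisimple and the unipotent part of
an element at the same time.

In odd characteristic we add one family, the groups $\PSL(2,q)$ with
$q\equiv3\pmod8$ (Proposition~\ref{psl}). We do not prove
Conjecture~\ref{shalev} in general; the remaining cases are discussed in
Section~\ref{last}. No computer calculations are used.

\subsection{Notation and layout}

We keep the following conventions:
\begin{itemize}
\item permutations act on the left, so that $ab$ means ``first $b$, then $a$'';
\item fixed points count as cycles, and the \emph{type} of a permutation is the
partition formed by its cycle lengths;
\item $C_H(y)$ is the set of elements of $H$ which commute with $y$;
\item boldface letters denote algebraic groups, and $\bG^\circ$ is the identity
component of $\bG$.
\end{itemize}

Section~\ref{sect.dyn} translates the problem into one about periodic points.
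In Section~\ref{sect.pairs} we study the equation $ba^2b^2=ab^3a$ and glue its
solutions. Theorem~\ref{thm.alt} is proved in Section~\ref{sect.alt}, and
Theorem~\ref{thm.lie} in Section~\ref{sect.lie}. Section~\ref{last} contains
some questions.

\section{The Engel dynamical system}\label{sect.dyn}

Let $G$ be a finite group. For $y\in G$ define
$$T_y\colon G\to G,\qquad T_y(x)=[x,y],$$
so that $e_n(x,y)=T_y^n(x)$.

\begin{defn}
An element $g\in G$ is \emph{$y$-periodic} if $T_y^k(g)=g$ for some $k\ge1$.
\end{defn}

\begin{lemma}\label{criterion}
An element $g\in G$ lies in $e_n(G)$ for all $n$ if and only if it is
$y$-periodic for some $y\in G$.
\end{lemma}

\begin{proof}
The set $T_y^n(G)$ contains the $y$-periodic elements for every $n$, and
consists of them when $n\ge|G|$.
\end{proof}

This property of $g$ depends only on its conjugacy class. To verify it, it is
enough to return to $g$ up to a symmetry.

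\begin{lemma}\label{twisted}
Put $z_0=gy$ and $z_{k+1}=z_kyz_k^{-1}$. Then $z_k=T_y^k(g)\,y$. If
$z_k=cz_0c^{-1}$ for some $k\ge1$ and $c\in C_G(y)$, or equivalently
$T_y^k(g)=cgc^{-1}$, then $g$ is $y$-periodic.
\end{lemma}

\begin{proof}
The first assertion follows from $[x,y]y=(xy)y(xy)^{-1}$. Conjugation by $c$
commutes with $T_y$, so $T_y^{jk}(g)=c^jgc^{-j}$ for all $j$. Take $j$ to be
the order of $c$.
\end{proof}

Suppose that $N\lhd H$ are subgroups of $G$, both normalized by $y$. Then $T_y$
maps $H$ to itself and induces a self-map of $H/N$.

\begin{lemma}\label{lift}
Let $xN$ be a periodic point of $T_y$ in $H/N$.
\begin{enumerate}
\item Some element of $xN$ is $y$-periodic.
\item If $C_N(y)=1$, then every element of $xN$ is $y$-periodic.
\end{enumerate}
In particular, if $C_H(y)=1$ then every element of $H$ is $y$-periodic.
\end{lemma}

\begin{proof}
For (1) take $T_y^k(x)$, where $k\ge|H|$ is a multiple of the period of $xN$.

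For (2), let $X\subseteq H$ be the union of the periodic cosets, so that
$T_y(X)\subseteq X$. Suppose that $x_1,x_2\in X$ and $T_y(x_1)=T_y(x_2)$. Then
$x_1^{-1}x_2$ commutes with $y$. It also lies in $N$, because a map is injective
on its periodic points. Hence $x_1=x_2$, and $T_y$ permutes $X$. The last
assertion is the case $N=H$.
\end{proof}

For instance, an element of odd order which is inverted by $y$ is $y$-periodic.
We shall also need three small examples in symmetric groups.

\begin{example}\label{ex24}
Let $y=(1\,2\,3\,4\,5)$ and $g=(1\,5)(2\,3\,4\,6)$ in $S_6$. Then
$$z_0=(6\,2\,4\,1\,3),\qquad z_1=(3\,4\,6\,1\,5),\qquad
z_2=(5\,2\,4\,6\,3)=yz_0y^{-1}.$$
So $g$, which has type $(2,4)$, is $y$-periodic.
\end{example}

\begin{example}\label{ex2222}
Let $y=(1\,2\,3)(4\,5\,6)(7\,8)$ and $g=(1\,5)(2\,4)(3\,7)(6\,8)$ in $S_8$. Then
\begin{align*}
z_0&=(1\,4)(2\,7\,6)(3\,5\,8),\\
z_1&=(4\,7\,5)(1\,8\,2)(6\,3),\\
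z_2&=(8\,1\,6)(7\,4\,3)(5\,2)=y^4z_0y^{-4}.
\end{align*}
So $g$, which has type $(2,2,2,2)$, is $y$-periodic for an odd permutation $y$.
\end{example}

\begin{example}\label{ex9}
Let $H=S_3\wr S_3\le S_9$ have the blocks $\{1,2,3\}$, $\{4,5,6\}$, $\{7,8,9\}$,
let $N=A_3\times A_3\times A_3$, and let $y$ be the odd permutation
$(1\,2)(4\,7)(5\,8\,6\,9)\in H$. The first factor of $N$ is inverted by $y$ and
the other two are inverted by $y^2$, so $C_N(y)=1$.

On the set of blocks $y$ acts as a transposition, and so inverts a $3$-cycle. By
Lemma~\ref{lift}(1), some $y$-periodic $x\in H$ permutes the blocks cyclically.
Being a commutator, $x$ is even. The restrictions of $x^3$ to the three blocks
have the same type, so each of them is even. Hence either $x$ or $x\cdot(1\,2\,3)$
is a $9$-cycle. By Lemma~\ref{lift}(2), this $9$-cycle is $y$-periodic.
\end{example}

\section{Admissible pairs}\label{sect.pairs}

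\begin{defn}
A pair $(a,b)$ of elements of a group is \emph{admissible} if
\begin{equation}\label{adm}
ba^2b^2=ab^3a.
\end{equation}
\end{defn}

\begin{prop}\label{key}
If $(a,b)$ is an admissible pair in a finite group, then $[a,b]$ is
$ba$-periodic.
\end{prop}

\begin{proof}
Put $g=[a,b]$, $y=ba$ and $c=ab^2$. Equation \eqref{adm} says that $yc=cy$.
Moreover,
$$gy=ab=cb^{-1}\qquad\text{and}\qquad [b^{-1},y]=ab\,(ba)^{-1}=g.$$
Therefore
$$[g,y]=[gy,y]=[cb^{-1},y]=c\,[b^{-1},y]\,c^{-1}=cgc^{-1},$$
and Lemma~\ref{twisted} applies.
\end{proof}

In the rest of this section $P=(a,b)$ is an admissible pair of permutations of
a finite set.

\begin{defn}
The \emph{degree} of $P$ is the size $m$ of this set, and the \emph{type} of
$P$ is the type of $[a,b]$. If $[a,b]$ has $k$ cycles, then $m-k$ is even, and
we define the \emph{index} of $P$ to be
$$\omega(P)=(-1)^{(m-k)/2}\sgn(ba).$$
A point $i$ is a \emph{socket} of $P$ if $a(i)=i$ and $b^3(i)=i$. A socket $i$
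is \emph{split} if $i$ and $b(i)$ lie in different cycles of $[a,b]$. Finally,
$P$ is a \emph{bud} if it has a socket and $[a,b]$ is a single cycle.
\end{defn}

Thus two pairs of the same type and of opposite indices have opposite values
of $\sgn(ba)$.

Let $P$ and $P'$ be admissible pairs on disjoint sets, with sockets $i$ and $j$
respectively. Let $(a,b)$ be the admissible pair which they define on the union
of the two sets, and let $\sigma=(i\ j)$. We call $(a\sigma,b)$ the \emph{join}
of $P$ and $P'$ at $i$ and $j$.

\begin{lemma}\label{join}
\begin{enumerate}
\item The join is admissible, and every socket of $P$ or $P'$ other than $i$ and
$j$ is a socket of the join.
\item We have $[a\sigma,b]=(i\ j)\,[a,b]\,\bigl(b(i)\ b(j)\bigr)$.
\item Suppose that $i$ is split. Then the cycles of $[a\sigma,b]$, viewed as
sets, are obtained from those of $[a,b]$ by uniting the cycle of $b(i)$ with that
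of $b(j)$, and the cycle of $i$ with that of $j$. The index of the join is
$\omega(P)\omega(P')$.
\end{enumerate}
\end{lemma}

\begin{proof}
The involution $\sigma$ commutes with $a$ and with $b^3$. Hence neither side of
\eqref{adm} changes when $a$ is replaced by $a\sigma$, and (1) follows. Also
$$[a\sigma,b]=\sigma\,aba^{-1}\,\sigma b^{-1}=\sigma\,[a,b]\,(b\sigma b^{-1}),$$
which is (2).

Multiplying a permutation, on either side, by a transposition of two points from
different cycles unites these two cycles. Thus the right-hand factor in (2)
unites the cycles of $b(i)$ and $b(j)$. If $i$ is split, its cycle is not
affected by this step. It is therefore still different from the cycle of $j$,
and the left-hand factor unites the two. The number of cycles has dropped by
$2$, and $\sgn(ba\sigma)=-\sgn(ba)$. This proves (3).
\end{proof}

\begin{prop}\label{build}
Suppose that there are buds of degrees $s$ and $t$, with indices $\omega$ and
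$\omega'$. Then each of the following exists, with index $\omega\omega'$:
\begin{enumerate}
\item a bud of degree $s+t+3$;
\item an admissible pair of type $(s+3,\,t+3)$;
\item an admissible pair of type $(2,\,s+t+4)$.
\end{enumerate}
\end{prop}

\begin{proof}
The pair $a=1$, $b=(1\,2\,3)$ on $\{1,2,3\}$ is admissible, has index $1$, and
has three split sockets. Join it, at the socket $3$, to the bud of degree $s$.
By Lemma~\ref{join} we obtain a pair $L$ of index $\omega$ whose commutator has
two cycles: the \emph{short} cycle $\{2\}$, and a \emph{long} cycle of length
$s+2$ which contains $1$ and $3$. The points $1$ and $2$ are split sockets of $L$:
\begin{itemize}
\item $1$ lies in the long cycle, and $b(1)$ in the short one;
\item $2$ lies in the short cycle, and $b(2)$ in the long one.
\end{itemize}
In the same way, the bud of degree $t$ gives a pair $L'$ with sockets $1'$
and $2'$.

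We now apply Lemma~\ref{join}(3) three times. Joining $L$, at $1$, to the bud of
degree $t$ unites all the cycles and leaves the socket $2$. This gives (1).
Joining $L$ and $L'$ at $1$ and $2'$ unites the long cycle of each with the short
cycle of the other. This gives (2). Joining them at $1$ and $1'$ unites the two
long cycles and the two short cycles. This gives (3).
\end{proof}

\begin{corr}\label{plus}
For every odd $s\ge1$ there is a bud of degree $s$ and index $1$, in which
$a^2=b^3=1$ and $a$ has exactly one fixed point.
\end{corr}

\begin{proof}
For $s=1$ take the trivial pair, and for $s=3$ take $a=(1\,2)$, $b=(1\,2\,3)$.
The construction of Proposition~\ref{build}(1) with $t=1$ passes from $s$ to
$s+4$ and preserves the stated properties.
\end{proof}

So far all our pairs satisfy $a^2=b^3=1$. The next one does not, and it is the
reason for working with equation \eqref{adm}.

\begin{prop}\label{minus}
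There is a bud of index $-1$ and degree $s$, for $s=15$ and for every odd
$s\ge19$.
\end{prop}

\begin{proof}
Take three copies $X_0,X_1,X_2$ of $\BF_5$, and write $p_j$ for the copy of
$p\in\BF_5$ in $X_j$. Define $a$ and $b$ by the first two rows of the following
table, which lists the images of the points. The other rows follow from these.
$$
\begin{array}{c|ccc}
 & p_0 & p_1 & p_2\\ \hline
a & p_2 & (2p)_1 & (-p)_0\\
b & p_1 & (-p-1)_2 & (p+1)_0\\ \hline
ba & (p+1)_0 & (3p-1)_2 & (-p)_1\\
ab & (2p)_1 & (p+1)_0 & (p+1)_2\\
ab^2 & (p+1)_0 & (-p)_2 & (2p+2)_1\\
{[a,b]} & (2p-2)_1 & (1-p)_2 & (2p+3)_0
\end{array}
$$
We see that $ab^2=ba$ on $X_0$, and that $ab^2=(ba)^{-1}$ on $X_1\cup X_2$. Hence
$ab^2$ commutes with $ba$, which means that $(a,b)$ is admissible.

The commutator $[a,b]$ permutes $X_0,X_1,X_2$ cyclically, and its cube sends
$p_0$ to $(p-1)_0$. So it is a $15$-cycle. The point $0_1$ is fixed by $a$ and
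lies in the $3$-cycle $(0_1\ 4_2\ 0_0)$ of $b$. So it is a socket, and $(a,b)$ is
a bud.

The permutation $ba$ is a $5$-cycle on $X_0$ and interchanges $X_1$ and $X_2$. Its
square acts on $X_1$ by $p\mapsto 2p+1$, which has type $(1,4)$. Hence $ba$ has
type $(5,2,8)$ and is even. The index is therefore $(-1)^7=-1$.

For odd $s\ge19$, apply Proposition~\ref{build}(1) to this bud and to a bud of
degree $s-18$ from Corollary~\ref{plus}.
\end{proof}

\begin{lemma}\label{equal}
For every even $l\ge2$ there is an admissible pair of type $(l,l)$ with $ba$ even.
\end{lemma}

\begin{proof}
Let $(a,b)$ be the join of the buds of degrees $2l-1$ and $1$ from
Corollary~\ref{plus}. In the formula of Lemma~\ref{join}(2), the right-hand factor
unites the two cycles into one, and the left-hand factor splits it again. So
$[a,b]$ has two cycles.

Now $a$ is a fixed-point-free involution, and $[a,b]=a\cdot bab^{-1}$ is a product
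of two such involutions. The cycles of such a product come in pairs of equal
length, so the type is $(l,l)$. Finally $b^3=1$, and hence
$\sgn(ba)=\sgn(a)=(-1)^l=1$.
\end{proof}

\section{Engel words in alternating groups}\label{sect.alt}

In this section we prove Theorem~\ref{thm.alt}. Call a partition \emph{even} if
it is the type of an even permutation, that is, if the number of its even parts
is even.

\begin{defn}
A partition $\lambda$ of $m$ is \emph{realizable with sign $\varepsilon$} if some
permutation of type $\lambda$ is $y$-periodic for some $y\in S_m$ with
$\sgn(y)=\varepsilon$. It is \emph{realizable} if this holds for at least one
sign, and \emph{flexible} if it holds for both signs.
\end{defn}

A realizable partition is even. If $\lambda$ and $\mu$ are realizable with signs
$\varepsilon$ and $\varepsilon'$, then, acting on a disjoint union, we see that
$\lambda\cup\mu$ is realizable with sign $\varepsilon\varepsilon'$. By
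Proposition~\ref{key}, the type of an admissible pair $(a,b)$ is realizable with
sign $\sgn(ba)$. In particular, a type which occurs with both indices is flexible.

\begin{prop}\label{realizable}
Every even partition is realizable.
\end{prop}

\begin{proof}
It suffices to treat a single odd part and a pair of even parts. A single odd
part is the type of a bud, by Corollary~\ref{plus}. Applying
Proposition~\ref{build} to these buds, we get $(k,l)$ for all even $k,l\ge4$, and
$(2,l)$ for all even $l\ge6$. The partition $(2,2)$ is covered by
Lemma~\ref{equal}, and $(2,4)$ by Example~\ref{ex24}.
\end{proof}

\begin{prop}\label{flexible}
The following partitions are flexible:
\begin{enumerate}
\item $(1,1)$, $(3,3,3)$ and $(2,2,2,2)$;
\item $(l)$, for odd $l\ge5$;
\item $(l,l)$, for even $l\ge4$;
\item $(2,l)$, for even $l\ge20$;
\item $(k,l)$, for even $k\ge4$ and even $l$ such that $l=18$ or $l\ge22$.
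\end{enumerate}
\end{prop}

\begin{proof}
{\bf (1).} The identity of $S_2$ is $y$-periodic for both elements $y$.

A permutation of type $(3,3,3)$ is inverted by a product of three transpositions.
Viewed as a translation of $\BF_3^2$, it is also inverted by $v\mapsto-v$, which is
a product of four transpositions.

The partition $(2,2,2,2)$ is realizable with sign $1$, by two applications of
Lemma~\ref{equal}, and with sign $-1$, by Example~\ref{ex2222}.

{\bf (2).} Suppose first that $l$ is prime. For $r\in\BF_l\setminus\{0,1\}$, the
permutation $y\colon v\mapsto rv$ normalizes the group of translations of $\BF_l$
and commutes with no non-trivial translation. By Lemma~\ref{lift}, the $l$-cycle
$v\mapsto v+1$ is $y$-periodic. If $r$ is a primitive root, then $y$ is odd. If $r$
is the square of a primitive root, then $y$ is even, and $r\ne1$ since $l\ge5$.

For $l=9$, inversion gives the sign $1$ and Example~\ref{ex9} gives the sign $-1$.
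For $l=15$ and $l\ge19$ there are buds of both indices, by Corollary~\ref{plus} and
Proposition~\ref{minus}. This covers all odd $l\ge5$.

{\bf (3).} Proposition~\ref{build}(2), with $s=t=l-3$, gives a pair of type $(l,l)$
and index $1$. For this pair $\sgn(ba)=(-1)^{l-1}=-1$. The other sign is given by
Lemma~\ref{equal}.

{\bf (4).} Apply Proposition~\ref{build}(3) with $s=15$ and $t=l-19$. The bud of
degree $s$ can be chosen with either index.

{\bf (5).} Apply Proposition~\ref{build}(2) with $s=l-3$ and $t=k-3$. Here $s=15$
or $s\ge19$, so again the bud of degree $s$ can be chosen with either index.
\end{proof}

\begin{lemma}\label{count}
An even partition of $m\ge98$ contains one of the partitions listed in
Proposition~\ref{flexible}.
\end{lemma}

\begin{proof}
Let $\lambda$ be an even partition of $m$ which contains none of them. By (1)
and (2), the sum of its odd parts is at most $1+3+3=7$, and the part $2$ occurs at
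most three times.

{\bf Case 1.} \emph{At most one even part exceeds $2$.} If there is such a part,
then $2$ is also a part, because $\lambda$ is even. By (4), the larger part is at
most $18$. The sum of the even parts is therefore at most $24$.

{\bf Case 2.} \emph{At least two even parts exceed $2$.} By (3) these parts are
distinct, and by (5) they belong to $\{4,6,8,10,12,14,16,20\}$. By (4), the parts
$2$ and $20$ do not both occur. Since $4+6+\dots+16=70$, the sum of the even parts
is at most $70+\max(20,6)=90$.

In both cases $m\le97$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.alt}]
The values of $e_n$ on $S_m$ are commutators, so $e_n(S_m)\subseteq A_m$. Equality
follows from Proposition~\ref{realizable} and Lemma~\ref{criterion}.

Let $m\ge98$, and let $g\in A_m$ have type $\lambda$. By Lemma~\ref{count} we can
write $\lambda=\mu\cup\mu'$ with $\mu$ flexible. The partition $\mu'$ is even
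(possibly empty), and hence realizable. So $\lambda$ is flexible. After conjugating
in $S_m$, we find an even $y$ for which $g$ is $y$-periodic. Now
Lemma~\ref{criterion}, applied to $A_m$, gives $g\in e_n(A_m)$ for all $n$.
\end{proof}

\section{Engel words in groups of Lie type}\label{sect.lie}

We refer to \cite{MT} for the standard facts on reductive groups and for the
Lang--Steinberg theorem. Let $\bG$ be a simply connected simple algebraic group
over $\overline{\BF}_2$ whose Weyl group contains $-1$. Let $F$ be a Steinberg
endomorphism of $\bG$, and let $G=\bG^F$. All the groups in Theorem~\ref{thm.lie}
are of this form. Their semisimple elements have odd order.

Let $\bC$ be an $F$-stable connected reductive subgroup of maximal rank in $\bG$.
Let $\bT\bU$ be an $F$-stable Borel subgroup of $\bC$, where $\bT$ is an $F$-stable
maximal torus and $\bU$ is the unipotent radical. Let $\Phi^+$ be the corresponding
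set of positive roots of $\bC$. Denote by $\bU_j$ the product of the root subgroups
of $\bU$ of height at least $j$, heights being computed in $\bC$.

\begin{lemma}\label{involution}
There is an involution $\nu\in G$ which normalizes $\bT$ and $\bU$ and inverts
every element of the centre $Z(\bC)$.
\end{lemma}

\begin{proof}
Let $w_0$ be the longest element of the Weyl group of $\bC$. The element $-w_0$ of
the Weyl group of $\bG$ is fixed by $F$, so it has a representative
$\nu\in N_{\bG}(\bT)^F$. It preserves $\Phi^+$, and it inverts $Z(\bC)$ because
$w_0$ acts trivially there. The element $\nu^2\in\bT$ has odd order, so after
replacing $\nu$ by a suitable odd power we have $\nu^2=1$. (We allow $\nu=1$, which
occurs when $w_0=-1$.)
\end{proof}

Consider the cocharacter $\delta=\sum_{\alpha\in\Phi^+}\alpha^\vee$ of $\bT$. It is
fixed by $\nu$, and $\langle\alpha,\delta\rangle=2\hgt(\alpha)$ for all
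$\alpha\in\Phi^+$.

\begin{prop}\label{torus}
Suppose that $F$ is the Frobenius map of an $\BF_q$-structure on $\bG$. Let
$s\in Z(\bC)^F$ and $u\in\bU^F$. Then there are $y\in G$ and $u'\in u\bU_{q-1}^F$
such that $su'$ is $y$-periodic.
\end{prop}

\begin{proof}
Let $\gamma$ generate $\BF_q^*$, and put $t=\delta(\gamma)$. Since $F$ permutes the
positive coroots, $t\in\bT^F$. Put $y=\nu t$. This element inverts $s$ and
normalizes each $\bU_j$.

Since $\nu$ commutes with $t$, we have $y^2=t^2$. So $y^2$ acts on the root subgroup
of $\alpha$ as multiplication by $\gamma^{4\hgt(\alpha)}$. This scalar differs from
$1$ when $\hgt(\alpha)<q-1$. Hence $y$ has no non-trivial fixed point on
$$\langle s\rangle\times\bU^F/\bU_{q-1}^F .$$
Thus $T_y$ is injective on this finite group, and all its elements are periodic. It
remains to apply Lemma~\ref{lift}(1) with $H=\langle s\rangle\times\bU^F$ and
$N=\bU_{q-1}^F$.
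\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.lie}, parts (2)--(4)]
Let $g=su$ be the Jordan decomposition of $g\in G$. Take $\bC=C_{\bG}(s)$, which is
connected, and choose the Borel subgroup so that $u\in\bU$.

In (2) and (3), $q$ exceeds the Coxeter number $h$ of $\bG$, which is $4r-2$, $6$,
$12$, $18$, $30$ for the types $D_{2r}$, $G_2$, $F_4$, $E_7$, $E_8$ respectively.
The set $\Phi^+$ is contained in a positive system of $\bG$, so the heights in $\bC$
are at most $h-1$. Hence $\bU_{q-1}=1$, and $g$ is periodic by
Proposition~\ref{torus}.

Let $G={}^2F_4(q)$, and put $\bS=C_{\bT}(\nu)^\circ$. This torus is $F$-stable and
contains the image of $\delta$, so no $\alpha\in\Phi^+$ is trivial on it. An element
of $\bS^F$ killed by $\alpha$ lies in the common kernel of the roots in the
$F$-orbit of $\alpha$. This is an $F$-stable subgroup of $\bS$ of smaller dimension,
with a bounded number of components. It therefore has $O(q^{(\dim\bS-1)/2})$ points
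fixed by $F$, whereas $|\bS^F|\ge(\sqrt q-1)^{\dim\bS}$. So for large $q$ there is
$t\in\bS^F$ with $\alpha(t)\ne1$ for all $\alpha\in\Phi^+$. As before, $y=\nu t$ has
no non-trivial fixed point on $\langle s\rangle\times\bU^F$, and $g$ is $y$-periodic.

Finally, let $G=\Sz(q)$ with $q\ge8$. By \cite{Su}, every element of $G$ either has
odd order and is inverted by an involution, or lies in a Sylow $2$-subgroup, whose
normalizer is a Frobenius group with complement of order $q-1$. In both cases
Lemma~\ref{lift} applies.
\end{proof}

For the symplectic groups we want a bound which does not depend on the rank. We
obtain it by splitting $g$ into blocks for which the element $u'$ of
Proposition~\ref{torus} is conjugate to $u$. We use two known facts on symplectic
groups over $\overline{\BF}_2$ (see \cite{He,Sp}, and also \cite{LSe}).
\begin{itemize}
\item[(a)] A unipotent element is an orthogonal sum of single Jordan blocks, and of
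regular unipotent elements of Levi subgroups $\GL_k\le\Sp_{2k}$.
\item[(b)] A single Jordan block $u\in\Sp_{2k}$ is regular. If $k\ge2$, its
centralizer lies in the maximal unipotent subgroup containing $u$, and has two
components. The element $u$ is not in the identity component.
\end{itemize}

\begin{lemma}\label{regular}
Let $\bC=\bG=\Sp_{2k}$ and $G=\Sp(2k,q)$. If $u\in\bU^F$ is regular, then every
$u'\in u\bU_4^F$ is conjugate to $u$ in $G$.
\end{lemma}

\begin{proof}
For $k=1$ we have $\bU_4=1$, so let $k\ge2$. The $\bU$-class of $u$ is closed, is
contained in $u\bU_2$, and has dimension $\dim\bU-k=\dim\bU_2$. So it equals
$u\bU_2$, and $u'=vuv^{-1}$ for some $v\in\bU$. Then $v^{-1}F(v)\in C_{\bU}(u)$. By
the Lang--Steinberg theorem, it suffices to show that this element lies in
$C_{\bU}(u)^\circ$.

Denote by a bar the projection of $\bU$ onto the maximal unipotent subgroup
$\overline{\bU}$ of the standard Levi subgroup of type $C_2$. It commutes with $F$,
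kills $\bU_4$, and sends $u$ to a regular element. By (b), it induces an isomorphism
between the component groups of $C_{\bU}(u)$ and $C_{\overline{\bU}}(\bar u)$, both
of order $2$. Since $\bar u'=\bar u$, the element $\bar v$ centralizes $\bar u$. As
$F$ acts trivially on a group of order $2$, the element $\bar v^{-1}F(\bar v)$ lies in
the identity component of $C_{\overline{\bU}}(\bar u)$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.lie}, part (1)]
Let $g=su$ act on the symplectic space $V=\BF_q^{2r}$. An orthogonal sum of periodic
elements is periodic. We claim that $V$ is an orthogonal sum of $g$-invariant
subspaces of the following three kinds:
\begin{enumerate}
\item[(i)] $s$ has no eigenvalue $1$;
\item[(ii)] $s=1$, and over $\overline{\BF}_2$ the element $u$ is regular in a Levi
subgroup $\GL_k$;
\item[(iii)] $s=1$, and $u$ is a single Jordan block.
\end{enumerate}

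The orthogonal complement of $\ker(s-1)$ is of kind (i), so we may assume that $s=1$.
Let $k$ be the largest size of a Jordan block of $u$. The form
$\beta(v,v')=\langle v,(u-1)^{k-1}v'\rangle$ is symmetric and non-zero. If
$\beta(v,v)\ne0$ for some $v$, then the $u$-invariant subspace generated by $v$ is
non-degenerate and of kind (iii). Otherwise $\beta$ is alternating. Two vectors with
$\beta(v,v')\ne0$ then generate a non-degenerate subspace with two Jordan blocks of
size $k$. The form $\beta$ stays alternating over $\overline{\BF}_2$, so even there
this subspace has no orthogonal summand with a single Jordan block. By (a), it is of
kind (ii). The claim follows by induction on the dimension.

We may thus assume that $V$ itself is of one of these kinds. Let $\bG$ be its
symplectic group over $\overline{\BF}_2$.

{\bf Case 1.} \emph{Kinds (i) and (ii).} Let $\bS$ be an $F$-stable maximal torus of
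$C_{\bG}(g)$, and let $\bC$ be its centralizer in $C_{\bG}(s)$. Then $\bC$ is
$F$-stable, and is minimal among the Levi subgroups of $C_{\bG}(s)$ which contain $u$.
All such Levi subgroups are conjugate under $C_{\bG}(g)$. In kind (i) the group
$C_{\bG}(s)$ is a product of general linear groups, and in kind (ii) one of the
minimal Levi subgroups is $\GL_k$. So in both kinds $\bC$ is a product of general
linear groups, and $u$ is regular in $\bC$.

Choose $\bU$ containing $u$, and let $u'$ be given by Proposition~\ref{torus}. Since
$u'\in u\bU_2$, it is also regular in $\bC$. Centralizers in $\bC$ are connected, so
$u'$ is conjugate to $u$ in $\bC^F$. Hence $g$ is conjugate to the periodic element
$su'$.

{\bf Case 2.} \emph{Kind (iii).} Apply Proposition~\ref{torus} with $\bC=\bG$. Since
$q-1\ge4$, Lemma~\ref{regular} shows that $u$ is conjugate to the periodic element
$u'$.
\end{proof}

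We end with a family in odd characteristic. Together with \cite{BGG}, it gives
Conjecture~\ref{shalev} for all the simple groups $\PSL(2,q)$ with
$q\not\equiv1\pmod4$. The squaring map in the proof is the case $\operatorname{tr}(y)=2$
of the trace map of \cite{BGG}.

\begin{prop}\label{psl}
If $q\equiv3\pmod8$ and $q>3$, then every Engel word is surjective on $\PSL(2,q)$.
\end{prop}

\begin{proof}
Semisimple elements of odd order are inverted by involutions. A non-trivial diagonal
element acts without non-trivial fixed points on the upper unitriangular subgroup. So
Lemma~\ref{lift} covers all the elements of odd order.

An element of even order lifts to a matrix in $\SL(2,q)$ with an eigenvalue $\lambda$
of order divisible by $4$. Since $q\equiv3\pmod8$, this forces
$\lambda^{(q+1)/2}=-1$. Put
$d=\lambda+\lambda^{-1}-2=(\lambda-1)^2/\lambda\in\BF_q^*$. From
$\lambda^q=\lambda^{-1}$ we get $(\lambda-1)^{q-1}=-\lambda^{-1}$, and so
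$$d^{(q-1)/2}=-\lambda^{-(q+1)/2}=1.$$
Thus $d$ has odd order, a divisor of $(q-1)/2$, and $d^{2^k}=d$ for some $k\ge1$. Let
$$y=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad
z_0=\begin{pmatrix}1&0\\-d&1\end{pmatrix},\qquad g=z_0y^{-1}.$$
Then $g$ has trace $d+2$, so it is conjugate to our matrix. If $z\in\SL(2,q)$ has
lower left entry $-e$, then $zyz^{-1}$ has lower left entry $-e^2$. Hence, in the
notation of Lemma~\ref{twisted}, the unipotent matrices $z_k$ and $z_0$ have the same
non-zero lower left entry. They are therefore conjugate by an upper unitriangular
matrix, which commutes with $y$. So $g$ is $y$-periodic.
\end{proof}

\section{Concluding remarks}\label{last}

Our proof leaves open finitely many cycle types in the groups $A_m$ with $m\le97$. In
every degree, it shows that a permutation is a value of all the Engel words on $A_m$
as soon as its type contains one of the partitions of Proposition~\ref{flexible}. The
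constant $98$ reflects the degree of the bud in Proposition~\ref{minus}. Smaller
admissible pairs of index $-1$ with suitable sockets would lower it.

Proposition~\ref{key} holds in every finite group, and Lemma~\ref{join}(1) has an
evident linear analogue: one may multiply $a$ by any involution which commutes with
$a$ and $b^3$.

\begin{quest}
Which elements of a finite classical group are commutators of admissible pairs? In
particular, is this so for almost all elements of the symplectic groups in odd
characteristic?
\end{quest}

The arguments of Section~\ref{sect.lie} depend on inverting a semisimple element of
odd order. They do not reach the remaining types in characteristic $2$, nor most
groups in odd characteristic. Even for $\PSL(2,q)$ with $q\equiv1\pmod4$ we have no
proof which is uniform in $n$.

For linear and unitary groups there is a heuristic reason for caution. If $T_y$ behaves
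like a random map, then a conjugacy class of size much smaller than $|G|^{1/2}$ can be
expected to contain periodic points only for a structural reason. We see no such reason
in the following case.

\begin{quest}
Let $m\equiv2\pmod4$ be large, and let $g\in\PSL(m,5)$ be the image of the matrix
$\operatorname{diag}(-2,2,\dots,2)$. Is $g$ a value of every Engel word?
\end{quest}

\end{document}
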